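# Noskov's Exponent is Sharp: Determining the Growth Rate of Diagnostic Tests for Stuck Inputs via Disjoint Unavoidable Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that any number of the inputs of a Boolean function of $n$ variables may be stuck at constants. How many input vectors, chosen in advance, are needed in the worst case to find out which function is being computed? Since Noskov's work of 1974, the answer has been known to lie between roughly $2^{n/2}$ and $2^{0.773n}$. We prove that it is $2^{(\gamma+o(1))n}$, where $\gamma=0.7729\ldots$ is the positive fixed point of the binary entropy function. When inputs can stick at only one prescribed value, we prove that the answer is $\varphi^n$ up to a polynomial factor, where $\varphi$ is the golden ratio. Both lower bounds come from explicit functions. As an application, we improve exponentially Popkov's lower bounds for diagnosing faults at the gates of a circuit.

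**Contents**

1. Introduction
2. History
3. Faults, tests and unavoidable sets
4. A hard function for faults of one type
5. A hard function for faults of both types
6. Constructing short tests
7. From stuck inputs to stuck gates

## 1 Introduction

A device is built to compute a known Boolean function $f(x_1,\ldots,x_n)$. Some of its inputs may be *stuck*, so that they deliver a constant whatever value is applied to them. We may apply a list of input vectors and observe the outputs. The list is a *complete diagnostic test* if the outputs always reveal which function the device now computes, however many inputs are stuck.

For example, if $f=x_1x_2$, then the device computes one of $x_1x_2,\ x_1,\ x_2,\ 0,\ 1$. The vectors $01,10,11$ tell these five functions apart, and two vectors cannot do so. The general problem is this:

> **How long does a complete diagnostic test have to be, for the worst function of $n$ variables?**

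Write $D(n)$ for this length, usually called the *Shannon function* of the problem. Write $D_0(n)$ and $D_1(n)$ for the corresponding lengths when inputs can stick only at 0, or only at 1. Complementing the variables shows that $D_0(n)=D_1(n)$.

To our knowledge, the best previous bounds placed all three quantities between $2^{n/2+o(n)}$ and about $2^{0.773n}$. We determine their exponential growth rates.

All logarithms are to base 2. Let $H(p)=-p\log p-(1-p)\log(1-p)$, let $\gamma=0.7729\ldots$ be the unique solution of $H(\gamma)=\gamma$ in $(1/2,1)$, and let $\varphi=(1+\sqrt5)/2=2^{0.6942\ldots}$.

**Theorem 1.** *There is a constant $C$ such that, for all $n\ge2$,*
$$2^{\gamma n-Cn^{1/3}(\log n)^{2/3}}\;\le\;D(n)\;\le\;2(n+1)^3\,2^{\gamma n}.$$

**Theorem 2.** *There is a constant $c>0$ such that, for all $n\ge2$,*
$$c\,\varphi^n/n^2\;\le\;D_0(n)=D_1(n)\;\le\;4n\lceil n\varphi^n\rceil .$$

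Thus $D(n)^{1/n}\to1.7087\ldots$ and $D_1(n)^{1/n}\to1.6180\ldots$. In particular, faults of two types are exponentially harder to diagnose than faults of one type.

### 1.1 Outline of the method

A test must meet the set on which any two different faulty functions disagree. We call such sets unavoidable. The proofs have three parts:

1. reduce the construction of many disjoint unavoidable sets to two conditions on a family of binary strings (Section 3);
2. build large families satisfying both conditions, from domino tilings for one type of fault and from chains of blocks for two types (Sections 4 and 5);
3. hit all unavoidable sets of an arbitrary function, using random points together with points selected by random faults (Section 6).

### 1.2 An application to faults inside a circuit

One may instead allow faults at the gates of a circuit. The designer can then choose the circuit so as to make testing easy. In Section 7 we show that for some functions this freedom does not help. For instance, there is a function for which *every* NAND circuit needs a complete diagnostic test of length $\Omega(\varphi^n/n^2)$.

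### 1.3 Further comments

The lower bound in Theorem 1 and both bounds in Theorem 2 are new. The upper bound in Theorem 1 is essentially Noskov's. We include a proof with the exact constant $\gamma$ to keep the article self-contained.

We do not determine the subexponential factors. In particular, we do not know whether $D(n)$ is within a polynomial factor of $2^{\gamma n}$.

## 2 History

### 2.1 Earlier work

- In the 1950s, Chegis and Yablonsky [5] founded the mathematical theory of tests. The description of a test as a set meeting all the sets of disagreement goes back to their work.

- In 1974, Noskov [10] studied $D(n)$. He gave a lower bound of the form $2^{n/2+o(n)}$ and the upper bound $4(n+1)^3\,2^{0.773n}$. (We have not had access to the original paper, and none of our proofs depends on it.)

- In 1975, Noskov [11] solved the corresponding problem of *detecting* a fault, exactly for all $n\ge136$. There the answer is linear in $n$.

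- In 2016, Popkov [13] proved a lower bound of order $2^{n/2}/n^{1/4}$ for $D_0(n)$ and $D_1(n)$. He obtained the same bound for faults at gate outputs over four standard bases.

- More recently, Antyufeev and Romanov [2, 3] studied stuck inputs further, including faults confined to consecutive variables. Antyufeev's thesis of 2024 [1] treats these questions and surveys the area. We know of no earlier lower bound for $D(n)$ with an exponent larger than $1/2$.

Several ideas from other areas appear below. Witness sets were studied by Kushilevitz, Linial, Rabinovich and Saks [8] and by Cohen, Randriam and Zémor [6]. The terms *unavoidable set* and *clique* are those of McGuire, Tugemann and Civario [9], who use the packing bound of Section 3.1 for sudoku. Fixing a weighted sum of coordinates, as in Section 4, is the device of Varshamov and Tenengolts [15].

In Section 5, each block describes the changes made to the preceding block, and decoding runs backwards. This idea is familiar from coding with feedback; see Ooi and Wornell [12]. The sampling arguments in Section 6 are related to the averaging bound of [6] and to the set-pair inequalities of Bollobás [4] and Tuza [14].

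### 2.2 A heuristic for the two constants

This subsection is not used in the proofs. We shall look for many points of $\{0,1\}^n$, each distinguished from all the others by some $w$ of its coordinates. We also want the subcubes obtained by erasing those coordinates to be disjoint. The first requirement allows about $\binom nw$ points at most, and the second allows at most $2^{n-w}$. These quantities balance near $w=(1-\gamma)n$.

For inputs stuck at 1, the distinguishing coordinates must all be ones. Suppose that each point has $a$ distinguishing ones, $b$ zeros and $c$ further ones. The two limits are now about $\binom{a+b}{a}$ and $\binom{b+c}{c}$. They balance at $a=c$, where they equal $\binom{n-a}{a}$, a term in the usual sum for a Fibonacci number.

The difficulty in both cases is to approach the two limits with a single family.

## 3 Faults, tests and unavoidable sets

### 3.1 Definitions and the packing bound

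Write $[n]=\{1,\ldots,n\}$, and let $e_i$ be the $i$th unit vector. When convenient, we identify a binary vector with its set of ones. Throughout, $K$ is one of $\{0\}$, $\{1\}$, $\{0,1\}$.

**Definition.** A *$K$-fault* is a map $\rho\colon A\to K$, where $A\subseteq[n]$ is called its *domain* and may be empty. For $x\in\{0,1\}^n$, let $\rho[x]$ be the vector that equals $\rho$ on $A$ and $x$ elsewhere. For a Boolean function $f$, put $f_\rho(x)=f(\rho[x])$.

**Definition.** An *unavoidable set* for $f$ and $K$ is a nonempty set of the form
$$\{x: f_\rho(x)\ne f_\sigma(x)\},$$
where $\rho$ and $\sigma$ are $K$-faults. A *$K$-test* for $f$ is a subset of $\{0,1\}^n$ that meets every unavoidable set. The smallest size of a $K$-test is denoted by $D_K(f)$.

The numbers $D_0(n)$, $D_1(n)$ and $D(n)$ are the maxima of $D_K(f)$ over all functions of $n$ variables, for the three choices of $K$.

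A family of pairwise disjoint unavoidable sets is called a *clique*. A test needs a separate point for each member, so the size of any clique is a lower bound for $D_K(f)$.

### 3.2 Obtaining cliques from isolating systems

We begin with an example. Let $f$ be the function of eight variables that equals 1 exactly at the three points in the left column.

| point $s$ | set $A$ | subcube $V(s,A)$ |
|---|---|---|
| `11000011` | $\{1,7\}$ | `*10000*1` |
| `01100110` | $\{2,6\}$ | `0*100*10` |
| `00111100` | $\{3,5\}$ | `00*1*100` |

Only the first point has ones in positions 1 and 7. If these two inputs stick at 1, the device therefore computes the indicator of the first subcube. If all inputs stick at 1, it computes zero. So the first subcube is unavoidable. The same holds for the other two, and the three form a clique.

In general, for $s\in\{0,1\}^n$ and $A\subseteq[n]$, put
$$V(s,A)=\{x: x_i=s_i\text{ for all }i\notin A\}.$$

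**Definition.** A family of pairs $(s,A)$ is an *isolating system* if the following hold for every ordered pair of distinct members $(s,A)$, $(s',A')$:

- **(I1)** there is an $i\in A$ with $s'_i\ne s_i$;
- **(I2)** $V(s,A)\cap V(s',A')=\emptyset$.

Condition (I1) says that $A$ is a witness set for $s$. It implies that the points $s$ are distinct.

**Lemma 3.** *Let $S$ be the set of points of an isolating system, and let $f$ be the indicator of $S$. Suppose that $K^n\not\subseteq S$, and that $s_i\in K$ for every member $(s,A)$ and every $i\in A$. Then $D_K(f)\ge|S|$.*

*Proof.* Sticking all inputs at a point of $K^n\setminus S$ gives the zero function. For a member $(s,A)$, let $\rho$ be the $K$-fault $s|_A$. By (I1), the only point of $S$ that agrees with $\rho$ on $A$ is $s$. Hence $f_\rho(x)=1$ exactly when $\rho[x]=s$, that is, when $x\in V(s,A)$. Each $V(s,A)$ is therefore unavoidable, and by (I2) these sets form a clique. $\square$

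## 4 A hard function for faults of one type

Here we prove the lower bound in Theorem 2, taking $K=\{1\}$.

### 4.1 Domino strings

Call $A\subseteq[n-1]$ *sparse* if it contains no two consecutive integers. For sparse $A$, put
$$s(A)=A\cup\{i+1:i\in A\}.$$
The string $s(A)$ is made of zeros and disjoint dominoes `11`, and $A$ is the set of left ends of the dominoes. Let $\mathcal A(a,t)$ be the family of sparse sets with $a$ elements whose sum is $t$. The example in Section 3.2 is $\mathcal A(2,8)$ for $n=8$.

**Proposition 4.** *The pairs $(s(A),A)$ with $A\in\mathcal A(a,t)$ form an isolating system.*

*Proof.* Let $A,B\in\mathcal A(a,t)$ be distinct.

Suppose that (I1) fails, so that $A\subseteq s(B)$. For each $i\in A$ we can then choose $\pi(i)\in B\cap\{i-1,i\}$. As $A$ is sparse, the sets $\{i-1,i\}$ with $i\in A$ are disjoint, so $\pi$ is injective. Since $|A|=|B|$, it is a bijection from $A$ to $B$. Now $\pi(i)\le i$ for all $i$, and $A$ and $B$ have the same sum. Hence $\pi(i)=i$ for all $i$, contradicting $A\ne B$.

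For (I2), let $i$ be the largest element of the symmetric difference of $A$ and $B$, say $i\in A\setminus B$. Then $i+1\notin A$ because $A$ is sparse, and so $i+1\notin B$ by the choice of $i$. Coordinate $i+1$ is thus fixed in both subcubes. It equals 1 in $s(A)$, because $i\in A$. It equals 0 in $s(B)$, because neither $i$ nor $i+1$ lies in $B$. $\square$

### 4.2 Choosing the parameters

Let $n$ be large, and put $a=\lfloor n/(\varphi^2+1)\rfloor$ and $\ell=n-a$. The sparse sets of size $a$ correspond bijectively to the $a$-subsets of $[\ell]$, by
$$\{b_1<b_2<\cdots<b_a\}\;\longmapsto\;\{b_1,\;b_2+1,\;\ldots,\;b_a+a-1\}.$$
This map increases every sum by $\binom a2$.

Let $p=\varphi^{-2}$, so that $1-p=\varphi^{-1}$. Since $a=p\ell+O(1)$, Stirling's formula gives
$$\binom{\ell}{a}p^a(1-p)^{\ell-a}=\Theta(n^{-1/2}).$$
Also $p^a(1-p)^{\ell-a}=\varphi^{-\ell-a}=\varphi^{-n}$. Hence $\binom\ell a=\Theta(\varphi^n/\sqrt n)$.

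The sum of a uniformly random $a$-subset of $[\ell]$ has variance $a(\ell-a)(\ell+1)/12\le n^3$. By Chebyshev's inequality, at least three quarters of these subsets have sum within $2n^{3/2}$ of the mean. So for some $t$,
$$|\mathcal A(a,t)|\;\ge\;\frac{3}{4(4n^{3/2}+1)}\binom\ell a\;=\;\Omega(\varphi^n/n^2).$$

Each $s(A)$ equals 1 on $A$. It has $2a<n$ ones, so it is not the all-ones vector. Lemma 3 and Proposition 4 now give $D_1(n)=\Omega(\varphi^n/n^2)$. Small values of $n$ are covered by decreasing $c$. This proves the lower bound in Theorem 2.

## 5 A hard function for faults of both types

Now let $K=\{0,1\}$. We cut the coordinates into blocks. Each block has a *default* string, in which we flip a prescribed number of bits. The positions and former values of the flipped bits are recorded in the default string of the next block. Reading the blocks forwards will give (I1), and reading them backwards will give (I2).

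### 5.1 Chains of blocks

**Proposition 5.** *Let $m_1,\ldots,m_r$ be positive integers with sum at most $n$. Let $k_1,\ldots,k_{r-1}$ be integers such that $0\le k_j\le m_j$ and*
$$\binom{m_j}{k_j}2^{k_j}\le2^{m_{j+1}}\qquad(1\le j<r).\tag{1}$$
*Then*
$$D(n)\ge\prod_{j=1}^{r-1}\binom{m_j}{k_j}.$$

*Proof.* Increasing $m_r$ preserves (1), so we may assume that the $m_j$ sum to $n$. Partition $[n]$ into blocks $I_1,\ldots,I_r$ with $|I_j|=m_j$, and put $k_r=0$. By (1), for each $j<r$ we can fix an injection
$$E_j\colon\{(B,v): B\subseteq I_j,\ |B|=k_j,\ v\in\{0,1\}^B\}\longrightarrow\{0,1\}^{I_{j+1}}.$$
For instance, $E_j$ may write the lexicographic rank of $(B,v)$ in binary.

Consider any sequence $(A_1,\ldots,A_r)$ with $A_j\subseteq I_j$ and $|A_j|=k_j$. Define its default strings $d_j\in\{0,1\}^{I_j}$ by
$$d_1=0,\qquad d_{j+1}=E_j\bigl(A_j,\;d_j|_{A_j}\bigr).$$
Let $A=A_1\cup\cdots\cup A_r$, and let $s$ be obtained from $(d_1,\ldots,d_r)$ by flipping the bits in $A$. We claim that these pairs $(s,A)$ form an isolating system. We use primes for the objects belonging to a second sequence.

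For (I1), let $j$ be the first index with $A_j\ne A_j'$. The string $d_j$ depends only on $A_1,\ldots,A_{j-1}$, so $d_j=d_j'$. Since $|A_j|=|A_j'|$, there is an $i\in A_j\setminus A_j'$. The common default bit in position $i$ is flipped in $s$ and not in $s'$. Thus $i\in A$ and $s_i\ne s_i'$.

For (I2), suppose that $x\in V(s,A)\cap V(s',A')$. Then, for every $j$, the vector $x$ agrees with $d_j$ on $I_j\setminus A_j$ and with $d'_j$ on $I_j\setminus A'_j$. We show by downward induction that $A_j=A_j'$ and $d_j=d_j'$.

For $j=r$, both sets are empty and both strings equal $x|_{I_r}$. Now let $j<r$ and assume that $d_{j+1}=d'_{j+1}$. Since $E_j$ is injective, $A_j=A_j'$, and $d_j$ and $d_j'$ agree on this set. On the rest of $I_j$ they both agree with $x$. Hence $d_j=d_j'$, which completes the induction. The two sequences are therefore equal, and (I2) follows.

Finally, every point $s$ has exactly $k_1$ ones in $I_1$, so these points do not fill the cube. Lemma 3 applies, and the number of sequences is the stated product. $\square$

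**Example.** Take $m_j=6$ and $k_j=2$. Condition (1) reads $60\le64$, so $D(6r)\ge15^{r-1}$. This already gives the exponent $0.651\ldots$.

### 5.2 Choosing the block lengths

Long blocks make the binomial coefficients efficient, but the last block contributes nothing to the product. We therefore let the lengths grow slowly and then shrink again.

Put $g(p)=H(p)+p$. This function maps $[0,1/2]$ increasingly onto $[0,3/2]$, and it is smooth with positive derivative in the interior. Let $P$ be its inverse, and put $h(t)=H(P(t))$. Since $H(1-\gamma)=\gamma$, we have $P(1)=1-\gamma$ and $h(1)=\gamma$. By Taylor's theorem there is a constant $\kappa>0$ such that
$$h(t)\ge\gamma+h'(1)(t-1)-\kappa(t-1)^2\qquad(3/4\le t\le5/4).\tag{2}$$

Let $n$ be large, put $u=\lfloor(n/\log n)^{1/3}\rfloor$, and let
$$(q_1,\ldots,q_r)=(10,11,\ldots,u-1,u,u-1,\ldots,11,10).$$
Thus $r=2u-19$. Define
$$\lambda=\frac{n}{q_1^2+\cdots+q_r^2}=\Theta(\log n),\qquad m_j=\lfloor\lambda q_j^2\rfloor .$$
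Then $n-r\le\sum_j m_j\le n$ and $m_1=m_r\le100\lambda$.

As $\lambda\ge1$, we have $m_j\ge0.99\lambda q_j^2$. The ratios $t_j=m_{j+1}/m_j$ therefore lie between $0.99/1.21$ and $1.21/0.99$, and so in $[3/4,5/4]$. Moreover, $|m_{j+1}-m_j|\le\lambda(2q_j+1)+1\le3\lambda q_j$, which gives
$$\frac{(m_{j+1}-m_j)^2}{m_j}\le10\lambda.\tag{3}$$

For $j<r$ put $k_j=\lfloor m_jP(t_j)\rfloor$. We use the standard estimates
$$\frac{2^{mH(k/m)}}{m+1}\le\binom mk\le2^{mH(k/m)}.$$
The upper estimate and the monotonicity of $g$ give
$$\binom{m_j}{k_j}2^{k_j}\le2^{m_jg(k_j/m_j)}\le2^{m_jt_j}=2^{m_{j+1}},$$
so (1) holds.

For large $n$, the numbers $P(t_j)$ and $k_j/m_j$ all lie in a fixed compact subinterval of $(0,1/2)$, on which $H$ is Lipschitz. The lower estimate thus gives $\log\binom{m_j}{k_j}\ge m_jh(t_j)-O(\log n)$, uniformly in $j$. By (2) and (3),
$$\log\binom{m_j}{k_j}\ge\gamma m_j+h'(1)(m_{j+1}-m_j)-O(\log n).$$

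Sum over $j<r$. The middle terms telescope to zero, because $m_1=m_r$. Proposition 5 yields
$$\log D(n)\ge\gamma(n-r-100\lambda)-O(r\log n)=\gamma n-O\bigl(n^{1/3}(\log n)^{2/3}\bigr).$$
Small values of $n$ are covered by increasing $C$. This proves the lower bound in Theorem 1.

## 6 Constructing short tests

We turn to the upper bounds. In this section $f$ is an arbitrary function of $n$ variables.

### 6.1 Reducing to faults with a common domain

**Lemma 6.** *Suppose that $T\subseteq\{0,1\}^n$ has the following properties.*

- **(T1)** *If $\rho$ is a $K$-fault and $f_\rho$ depends on $x_i$, then $T$ contains two points $x$ and $x\oplus e_i$ at which $f_\rho$ takes different values.*
- **(T2)** *If $\rho$ and $\sigma$ are $K$-faults with the same domain and $f_\rho\ne f_\sigma$, then these functions differ at a point of $T$.*

*Then $T$ is a $K$-test for $f$.*

*Proof.* Let $\rho$ and $\sigma$ be $K$-faults with domains $A$ and $B$, and suppose that $f_\rho$ and $f_\sigma$ agree on $T$. For $i\in B\setminus A$, the function $f_\sigma$ does not depend on $x_i$. By (T1), neither does $f_\rho$. So if we extend $\rho$ to a fault $\rho'$ on $A\cup B$, using the values of $\sigma$ on $B\setminus A$, then $f_{\rho'}=f_\rho$.

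In the same way, $\sigma$ extends to a $K$-fault $\sigma'$ on $A\cup B$ with $f_{\sigma'}=f_\sigma$. By (T2), $f_{\rho'}=f_{\sigma'}$, and hence $f_\rho=f_\sigma$. $\square$

### 6.2 Faults of one type

Let $K=\{1\}$. A fault is determined by its domain $A$, and it replaces an input $X\subseteq[n]$ by $X\cup A$. Condition (T2) is therefore vacuous. The next lemma takes care of (T1).

**Lemma 7.** *For every family $S$ of subsets of $[n]$ there is a family $R$ of at most $2\lceil n\varphi^n\rceil$ subsets of $[n]$ with the following property. Whenever $A$ is contained in a member of $S$, there is an $X\in R$ with $X\cup A\in S$.*

*Proof.* Fix a linear order on $S$. For $Z\subseteq[n]$, let $\mu(Z)$ be the first member of $S$ containing $Z$, if there is one. Draw $N=\lceil n\varphi^n\rceil$ independent random sets $Z$, including each element independently with probability $p=\varphi^{-2}$. Put every drawn $Z$ into $R$, together with $\mu(Z)$ when it is defined.

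Fix a set $A$ contained in a member of $S$, and let $s=\mu(A)$. Write $a=|A|$, $b=n-|s|$ and $c=|s\setminus A|$, so that $a+b+c=n$. A drawn set $Z$ supplies a suitable $X$ in either of two cases.

1. Suppose that $s\setminus A\subseteq Z\subseteq s$. Then $Z\cup A=s$, so we may take $X=Z$. This case has probability $p^c(1-p)^b$.
2. Suppose that $A\subseteq Z\subseteq s$. Every member of $S$ containing $Z$ also contains $A$, so $\mu(Z)=s$, and we may take $X=s$. This case has probability $p^a(1-p)^b$.

Since $(1-p)^2=p$, the product of the two probabilities is $p^n=\varphi^{-2n}$. One of them is therefore at least $\varphi^{-n}$. The probability that all $N$ draws fail for $A$ is at most $\exp(-N\varphi^{-n})\le e^{-n}$. There are at most $2^n$ sets $A$, so some outcome succeeds for all of them. $\square$

For each $i\in[n]$, apply Lemma 7 to
$$S_i=\{x:f(x)\ne f(x\oplus e_i)\},$$
and call the resulting family $R_i$. Let $T$ consist of all points $x$ and $x\oplus e_i$ with $i\in[n]$ and $x\in R_i$.

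Suppose that $\rho$ has domain $A$ and that $f_\rho$ depends on $x_i$. Then $i\notin A$, and $A$ is contained in a member of $S_i$. So some $x\in R_i$ has $x\cup A\in S_i$, which means that $f_\rho(x)\ne f_\rho(x\oplus e_i)$. Thus (T1) holds, and $T$ is a test by Lemma 6. Since $|T|\le4n\lceil n\varphi^n\rceil$, the proof of Theorem 2 is complete.

### 6.3 Faults of both types

Let $K=\{0,1\}$. We need a standard halving argument from the theory of teaching; see, for example, [7].

**Lemma 8.** *Let $\mathcal G$ be a set of at most $2^n$ Boolean functions on a common domain. One can assign to each $g\in\mathcal G$ a set $Y(g)$ of at most $n$ points, so that any two distinct $g,g'\in\mathcal G$ differ at a point of $Y(g)\cup Y(g')$.*

*Proof.* While at least two functions remain, choose a point where they do not all agree, and keep only those taking the less frequent value there, breaking ties arbitrarily. After at most $n$ steps a single function $g$ remains. The chosen points distinguish $g$ from every other member of $\mathcal G$, and we let them form $Y(g)$. Now remove $g$ from $\mathcal G$ and use induction. $\square$

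**Proposition 9.** *There is a set $R$ of at most $(n+1)\lceil2n2^{\gamma n}\rceil$ points that satisfies* (T2).

*Proof.* For each $B\subseteq[n]$, apply Lemma 8 to the set of functions $f_\tau$ such that $\tau$ has domain $B$. Call the resulting assignment $Y_B$. For a fault $\tau$ with domain $B$, put
$$R(\tau)=\{\tau[y]:y\in Y_B(f_\tau)\}.$$
This set has at most $n$ points.

Let $\alpha=1-\gamma<1/2$ and $N=\lceil2n2^{\gamma n}\rceil$. Draw $N$ uniformly random points and $N$ random faults, all independently. In a random fault, each input independently sticks at 0 with probability $\alpha$, sticks at 1 with probability $\alpha$, and is otherwise free. Let $R$ consist of the drawn points and the points of $R(\tau)$ for all drawn faults $\tau$.

Fix faults $\rho,\sigma$ with a common domain $A$ of size $a$, and suppose that $f_\rho(z)\ne f_\sigma(z)$ for some $z$.

If $a\ge\alpha n$, then a uniformly random point agrees with $z$ outside $A$ with probability $2^{a-n}\ge2^{-\gamma n}$. Any such point separates $f_\rho$ from $f_\sigma$.

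Suppose instead that $a<\alpha n$. For each $B\supseteq A$, extend $\rho$ and $\sigma$ to faults $\rho_B$ and $\sigma_B$ on $B$, using the values of $z$ on $B\setminus A$. The functions $f_{\rho_B}$ and $f_{\sigma_B}$ differ at $z$. Hence we can choose $\tau_B\in\{\rho_B,\sigma_B\}$ and $y\in Y_B(f_{\tau_B})$ such that they differ at $y$.

The point $x=\tau_B[y]$ lies in $R(\tau_B)$. It agrees with $z$ on $B\setminus A$ and with $y$ outside $B$. Consequently $\rho[x]=\rho_B[y]$ and $\sigma[x]=\sigma_B[y]$, so $x$ separates $f_\rho$ from $f_\sigma$. The faults $\tau_B$ have different domains, and a random fault equals one of them with probability
$$\sum_{B\supseteq A}\alpha^{|B|}(1-2\alpha)^{n-|B|}=\alpha^a(1-\alpha)^{n-a}\ge\alpha^{\alpha n}(1-\alpha)^{(1-\alpha)n}=2^{-H(\alpha)n}=2^{-\gamma n}.$$

In both cases, $R$ fails to separate the pair with probability at most $\exp(-N2^{-\gamma n})\le e^{-2n}$. There are $5^n$ ordered pairs of faults with a common domain. Since $5<e^2$, some outcome satisfies (T2). $\square$

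Let $T$ consist of $R$ and all points at Hamming distance one from a point of $R$. Then $T$ satisfies (T2).

Suppose that $f_\rho$ depends on $x_i$. The two extensions of $\rho$ that stick $x_i$ at 0 and at 1 have the same domain and give different functions. Some $x\in R$ separates these functions, which means that $f_\rho(x)\ne f_\rho(x\oplus e_i)$. So (T1) holds as well. By Lemma 6,
$$D(n)\le(n+1)^2\lceil2n2^{\gamma n}\rceil\le2(n+1)^3\,2^{\gamma n}.$$
This completes the proof of Theorem 1.

## 7 From stuck inputs to stuck gates

Consider an acyclic circuit with one output, in which any number of gates may have faults of a specified kind. A complete diagnostic test for the circuit must separate every two distinct functions that it can compute, including the fault-free function. Parts (a) and (b) below concern the four settings for which Popkov [13] proved a lower bound of order $2^{n/2}/n^{1/4}$.

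**Corollary 10.** *For each of the following statements and every sufficiently large $n$, there is a function of $n$ variables for which the statement holds.*

*(a) Every NAND circuit for the function needs a complete diagnostic test of length $\Omega(\varphi^n/n^2)$ for gate outputs stuck at 1. The same bound holds for every $\{\mathrm{AND},\mathrm{NOT}\}$ circuit with gate outputs stuck at either value.*

*(b) The same bound holds for every NOR circuit with gate outputs stuck at 0, and for every $\{\mathrm{OR},\mathrm{NOT}\}$ circuit with gate outputs stuck at either value.*

*(c) Every circuit for the function, over any basis, needs a complete diagnostic test of length at least $2^{\gamma n-O(n^{1/3}(\log n)^{2/3})}$ for gate inputs stuck at either value.*

*Proof.* For (a), choose $f$ with $D_{\{0\}}(f)=D_0(n)$. A single variable has a test of length two, so for large $n$ the function $f$ is not a variable. The output of any circuit for $f$ is therefore the output of a gate.

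Let $\rho$ stick the inputs in $A$ at 0. Under $\rho$, every gate fed directly by an input in $A$ has a constant output: 1 for NAND and NOT, and 0 for AND. Instead of applying $\rho$, stick the outputs of exactly these gates at these constants. No other gate reads an input in $A$. By induction along the circuit, every gate then computes the same function as it did under $\rho$.

Hence every $f_\rho$ arises from permitted gate faults, and a complete diagnostic test for the circuit is a $\{0\}$-test for $f$. Theorem 2 gives (a), and (b) is dual.

For (c), choose $f$ with $D_{\{0,1\}}(f)=D(n)$; again $f$ is not a variable. A stuck input of the circuit is simulated by sticking all the gate inputs that it feeds. The bound follows from Theorem 1. $\square$

## References

[1] G. V. Antyufeev, *Bounds on the lengths of minimal tests for arguments of functions under substitution of constants, algebraic operations and shifts* (in Russian), Candidate of Sciences thesis, Moscow State University, 2024.

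[2] G. V. Antyufeev and D. S. Romanov, Tests with stuck-at and shift faults on circuit inputs, *Comput. Math. Model.* 31 (2020).

[3] G. V. Antyufeev and D. S. Romanov, On test sets concerning local stuck-at faults of fixed multiplicity at the inputs of circuits, *Math. Notes* 114 (2023), 397–402.

[4] B. Bollobás, On generalized graphs, *Acta Math. Acad. Sci. Hungar.* 16 (1965), 447–452.

[5] I. A. Chegis and S. V. Yablonsky, Logical methods for checking the operation of electric circuits (in Russian), *Trudy Mat. Inst. Steklov.* 51 (1958), 270–360.

[6] G. Cohen, H. Randriam and G. Zémor, Witness sets, in *Coding Theory and Applications*, Lecture Notes in Comput. Sci. 5228, Springer, 2008, 37–45.

[7] T. Doliwa, G. Fan, H. U. Simon and S. Zilles, Recursive teaching dimension, VC-dimension and sample compression, *J. Mach. Learn. Res.* 15 (2014), 3107–3131.

[8] E. Kushilevitz, N. Linial, Y. Rabinovich and M. Saks, Witness sets for families of binary vectors, *J. Combin. Theory Ser. A* 73 (1996), 376–380.

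[9] G. McGuire, B. Tugemann and G. Civario, There is no 16-clue sudoku: solving the sudoku minimum number of clues problem via hitting set enumeration, *Exp. Math.* 23 (2014), 190–217.

[10] V. N. Noskov, Diagnostic tests for inputs of logic devices (in Russian), *Diskret. Analiz* 26 (1974), 72–83.

[11] V. N. Noskov, Complexity of tests checking the operation of logic diagram inputs, *Math. Notes* 18 (1975), 664–670.

[12] J. M. Ooi and G. W. Wornell, Fast iterative coding techniques for feedback channels, *IEEE Trans. Inform. Theory* 44 (1998), 2960–2976.

[13] K. A. Popkov, Lower bounds for lengths of complete diagnostic tests for circuits and inputs of circuits (in Russian), *Prikl. Diskretn. Mat.* 2016, no. 4(34), 65–73.

[14] Zs. Tuza, Inequalities for two set systems with prescribed intersections, *Graphs Combin.* 3 (1987), 75–80.

[15] R. R. Varshamov and G. M. Tenengolts, Codes which correct single asymmetric errors (in Russian), *Avtomat. i Telemekh.* 26 (1965), 288–292.
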